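\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title{Universal derived equivalences of distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{C}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

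\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For a graded poset $P$, we prove that the derived category of diagrams
over the lattice of $P$-partitions of bounded height, with values in any
abelian category, depends only on the comparability graph of $P$. This
lifts Stanley's theorem on the order polynomial to derived categories.
We also prove that the lattice of order ideals of any ranked poset is
derived equivalent to its opposite.

The proofs use a reflection attached to each element of $P$, and the
Serre functor is the product of these reflections. The same tool shows,
uniformly in types $A$, $D$, $E$, that the lattice of ideals of the
Heisenberg poset of a root system is derived equivalent to the product
of the Dynkin quiver with a chain.
\end{abstract}

\maketitle

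\section{Introduction}

Following Ladkani~\cite{Ladkani07}, two finite posets $X$ and $Y$ are
\emph{universally derived equivalent} if $D(\cA^X)$ and $D(\cA^Y)$ are
equivalent as triangulated categories for every abelian category $\cA$.
The aim of~\cite{Ladkani07} was to explain such equivalences by
combinatorial structure common to $X$ and $Y$. Its construction splits a
poset into two parts and exchanges them. It has been applied to posets of
cluster tilting objects and of torsion
classes~\cite{LadkaniCluster,Goguet}.

Many of the equivalences predicted since then concern distributive
lattices~\cite{Chapoton,CLR,Yildirim}. Known results treat particular
families, such as lattices of intervals and of lattice
paths~\cite{CLR,Gottesman,Pan}. In this paper we give a general
principle. It shows that a classical reason for two distributive lattices
to have the same number of elements is also a reason for them to be
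universally derived equivalent.

\subsection{The main theorem}
All posets are finite. We write $J(P)$ for the lattice of order ideals of
$P$ and $[k]$ for the chain $1<\dots<k$. The lattice $J(P\times[k])$ is
the set of order reversing maps $P\to\{0,\dots,k\}$, ordered pointwise.
The \emph{comparability graph} of $P$ has vertex set $P$, and its edges
join the comparable pairs. Stanley~\cite{Stanley} proved that for every
$k$ the cardinality of $J(P\times[k])$ depends only on this graph. We
call $P$ \emph{graded} if all its maximal chains have the same length.

\begin{theorem}\label{t:main}
Let $P$ and $P'$ be graded posets with isomorphic comparability graphs.
Then $J(P\times[k])$ and $J(P'\times[k])$ are universally derived
equivalent for every $k\geq1$.
\end{theorem}

Stanley's theorem for graded posets follows by taking ranks of
Grothendieck groups. The whole Coxeter polynomial of $J(P\times[k])$ is
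also determined by the graph. A combinatorial relative of
Theorem~\ref{t:main} is Hopkins' result~\cite{Hopkins} that the orbit
structure of rowmotion on $J(P)$ is a comparability invariant.

Theorem~\ref{t:main} follows from a local statement in which $P$ is
arbitrary. A nonempty subset $A\subseteq P$ is \emph{autonomous} if each
element outside $A$ is above all of $A$, below all of $A$, or
incomparable to all of $A$.

\begin{theorem}\label{t:local}
Let $A$ be an autonomous subset of a poset $P$, and let $P'$ be obtained
from $P$ by reversing the order inside $A$. If $A$ is graded, then
$J(P\times[k])$ and $J(P'\times[k])$ are universally derived equivalent
for every $k\geq1$.
\end{theorem}

\begin{example}
The poset $P=[2]\times[2]$ and the root poset $P'$ of type $B_2$ both
have four elements and exactly one incomparable pair. Hence the lattice
of plane partitions in a $2\times2\times k$ box is universally derived
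equivalent to $J(P'\times[k])$. The two lattices are neither isomorphic
nor opposite to each other.
\end{example}

\subsection{Applications to ordinal sums and opposite lattices}
The ordinal sums $X\oplus Y$ and $Y\oplus X$ have the same comparability
graph. This gives the following corollary, whose case $k=1$ is contained
in~\cite[Corollary~1.6]{Ladkani07}.

\begin{cor}
For graded posets $X$, $Y$ and any $k\geq1$, the lattices
$J((X\oplus Y)\times[k])$ and $J((Y\oplus X)\times[k])$ are universally
derived equivalent.
\end{cor}

To reverse all of $P$, a weaker hypothesis suffices. We call $P$
\emph{ranked} if there is a function $\rk:P\to\bZ$ with $\rk q=\rk p+1$
for every cover $p\lessdot q$. Graded posets and skew Ferrers diagrams
are ranked.

\begin{theorem}\label{t:op}
If $P$ is ranked, then $J(P)$ and $J(P)^{op}$ are universally derived
equivalent.
\end{theorem}

We do not know whether the hypotheses ``graded'' and ``ranked'' can be
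removed from these theorems.

\subsection{Root systems}
Chapoton conjectured that for a finite root system $\Phi$ the lattice
$J(\Phi^+)$ is derived equivalent to a Cambrian lattice and is
fractionally Calabi--Yau, see~\cite{Yildirim}. We do not prove this
conjecture, but we obtain two related results. First, the opposite of a
Cambrian lattice is again Cambrian, so by~\cite{LadkaniCluster} the
conjecture predicts the following case of Theorem~\ref{t:op}.

\begin{cor}
For every finite root system $\Phi$, the lattice $J(\Phi^+)$ is
universally derived equivalent to its opposite.
\end{cor}

Second, we determine the derived category of a natural interval of
$J(\Phi^+)$. Let $\Phi$ be irreducible and simply laced of rank at least
$2$, with roots of squared length $2$, highest root $\theta$ and Coxeter
number $h$. Its \emph{Heisenberg poset} is the subposet
$H=\{\beta\in\Phi^+:(\beta,\theta)=1\}$ of the root poset.
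Panyushev~\cite{Panyushev} showed that $J(H)$ has
$(h-1)\operatorname{rank}\Phi$ elements. We lift this product formula.

\begin{theorem}\label{t:heis}
Let $Q$ be an orientation of the Dynkin diagram of $\Phi$, viewed as a
poset. Then $J(H)$ and $Q\times[h-1]$ are universally derived equivalent.
\end{theorem}

Over a field, the Serre functors of $Q$ and of $[h-1]$ both satisfy
$\nu^h\simeq[h-2]$. Hence $J(H)$ is fractionally Calabi--Yau, with
$\nu^h\simeq[2h-4]$. In type $E_6$, $J(H)$ is the lattice of the $66$
totally symmetric plane partitions in a $4\times4\times4$ box. The
theorem then gives the factorization $E_6\times A_{11}$ suggested
in~\cite{Chapoton}. In types $E_7$ and $E_8$ the lattices have $119$ and
$232$ elements.

\subsection{Toggles}
The \emph{toggle} at $p\in P$ is the involution of $J(P)$ that adds or
removes $p$ whenever the result is an ideal. Cameron and
Fon-Der-Flaass~\cite{CF} wrote rowmotion as a product of toggles. We
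lift each toggle to a mutation of tilting objects, and show that the
corresponding product is the Serre functor. When $P$ is a point, the
mutation is the reflection of a two-element chain studied
in~\cite[\S4.1]{Ladkani07}.

The intermediate objects are quotients $\cC_m$ of the incidence category
of $J(P)$. When $P$ is a skew Ferrers diagram and $m$ is the row index,
$\cC_m$ is the horizontal strip category. Its derived equivalence with
$J(P)$ is due to Gottesman~\cite{Gottesman} for rectangles and to
Pan~\cite{Pan} in general, the latter by extending~\cite{CLR}. A
different homological interpretation of rowmotion was given by Iyama and
Marczinzik~\cite{IM}.

Theorem~\ref{t:op} combines Koszul duality with the sequence of toggles
known as rowvacuation~\cite{HJ}. Theorem~\ref{t:heis} uses the sequence
known as gyration~\cite{SW}, and compares it with a Coxeter element as
Rush and Shi~\cite{RS} did for minuscule posets.

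\section{Complexes of diagrams}

\subsection{Perfect complexes and tilting families}
Let $\cC$ be a $\bZ$-linear category with finitely many objects and free
$\Hom$ groups of finite rank. We write $\per\cC$ for the homotopy
category of bounded complexes of finitely generated projective
$\cC$-modules, and $\langle\,\cdot\,\rangle$ for the thick subcategory
generated by a family of objects.

A finite family $(T_i)$ in $\per\cC$ is a \emph{tilting family} if it
generates $\per\cC$ and $\Hom(T_i,T_j[n])=0$ for $n\neq0$. Its
\emph{$\Hom$ category} $\cD$ has the indices $i$ as objects and the
groups $\Hom(T_i,T_j)$ as morphisms. In all our cases these groups are
free. By Rickard's theorems~\cite{Rickard89,Rickard91}, there is then an
equivalence $\per\cD\to\per\cC$ sending $i$ to $T_i$, given by an
invertible complex of bimodules. All equivalences below are of this
kind.

For a poset $X$, let $\bZ X$ be its linearization and put
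$\per X=\per\bZ X$. This is the bounded derived category of
contravariant diagrams of finitely generated abelian groups on $X$. For a
convex subset $Y\subseteq X$, let $\bZ[Y]$ be the constant diagram on $Y$
extended by zero, and put
\[
\sP_x=\bZ[\{y:y\leq x\}],\qquad \sI_x=\bZ[\{y:y\geq x\}],\qquad
\sS_x=\bZ[\{x\}].
\]
Each of these three families generates $\per X$. The first two are
tilting families with $\Hom$ category $\bZ X$.

\begin{lemma}\label{l:support}
Let $Y\subseteq X$. An object $M$ lies in $\langle\sP_y:y\in Y\rangle$ if
and only if $\RHom(M,\sS_x)=0$ for all $x\notin Y$. In particular,
$Y\mapsto\langle\sP_y:y\in Y\rangle$ preserves intersections.
\end{lemma}
\begin{proof}
The condition is necessary since $\RHom(\sP_y,\sS_x)=0$ for $y\neq x$.
For the converse, represent $M$ by a bounded complex of sums of the
$\sP_x$. A linear extension of $X$ filters it with quotients
$\sP_x\otimes C_x$, where $C_x$ is a complex of free abelian groups whose
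dual is $\RHom(M,\sS_x)$. For $x\notin Y$ the complex $C_x$ is
contractible.
\end{proof}

\subsection{The Serre functor}
The derived Nakayama functor $\nu$ is an auto-equivalence of $\per X$
with $\nu\sP_x=\sI_x$ and
\begin{equation}\label{e:serre}
\RHom(N,\nu M)\simeq\RHom_{\bZ}(\RHom(M,N),\bZ)
\end{equation}
naturally in $M$ and $N$. By~\eqref{e:serre} and the Yoneda lemma, every
equivalence $\per Y\to\per X$ commutes with $\nu$.

The next lemma is a form of the equivalence between replicated algebras
and tensor products in~\cite{LadkaniLines}.

\begin{lemma}\label{l:lefschetz}
Let $Q$ be a poset and let $B=(B_q)_{q\in Q}$ be a family in $\per X$
with $\Hom$ category $\bZ Q$ and no morphisms of nonzero degree. Assume
that $B,\nu B,\dots,\nu^{r-1}B$ generate $\per X$ and that
$\RHom(\nu^aB,B)=0$ for $0<a<r$. Then $\per X\simeq\per(Q\times[r])$.
\end{lemma}
\begin{proof}
By~\eqref{e:serre}, $\RHom(B,\nu^aB)=0$ for $2\leq a\leq r$, and
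$\RHom(B,\nu B)$ is the dual of the bimodule $\bZ Q$, placed in degree
$0$. So $B,\dots,\nu^{r-1}B$ is a tilting family whose $\Hom$ category
depends only on $Q$ and $r$.

It remains to find such a family in $\per(Q\times[r])$. Take
$B_q=\sP_q\boxtimes\sS_r$. In $\per[r]$ we have $\nu\sS_j=\sS_{j-1}[1]$
for $j>1$ and $\RHom(\sS_j,\sS_r)=0$ for $j<r$, so the hypotheses hold.
\end{proof}

\subsection{Universal derived equivalence}

\begin{lemma}\label{l:universal}
If $\per X$ contains a tilting family with $\Hom$ category $\bZ Y$, then
$X$ and $Y$ are universally derived equivalent.
\end{lemma}
\begin{proof}
Let $\Lambda_X$, $\Lambda_Y$ be the incidence rings over $\bZ$, and view
diagrams in $\cA$ as left module objects over them. There are mutually
inverse complexes of bimodules $M$ and $N$. The rings
$\Lambda_X\otimes\Lambda_Y^{op}$ and $\Lambda_Y\otimes\Lambda_X^{op}$ are
noetherian of finite global dimension. So we may take $M$ and $N$ to be
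bounded complexes of finitely generated projective bimodules.

If a bimodule $L$ is finitely generated projective on the right and $F$
is a diagram in $\cA$, then $L\otimes F$ is a well defined diagram. Its
stalks are summands of finite sums of stalks of $F$, so it is exact in
$F$. Hence $M$ and $N$ induce triangulated functors between $D(\cA^X)$
and $D(\cA^Y)$.

There is a quasi-isomorphism $M\otimes_{\Lambda_Y}N\to\Lambda_X$ of
complexes of bimodules, and it is a homotopy equivalence of complexes of
right modules. For any complex of diagrams $F$, the natural map
$M\otimes N\otimes F\to F$ is therefore a homotopy equivalence on each
stalk, hence a quasi-isomorphism. The other composition is treated in
the same way.
\end{proof}

\section{Toggles}

Throughout this section $P$ is a ranked poset.

\subsection{The categories $\cC_m$}

\begin{defn}
A \emph{height function} is a map $m:P\to\bZ$ with
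$m(q)-m(p)\in\{0,1\}$ for every cover $p\lessdot q$. The cover is
\emph{broken} if the difference is $1$.

The category $\cC_m$ is the quotient of $\bZ J(P)$ by the morphisms
$I\to J$ for which $J\setminus I$ contains both ends of a broken cover.
An \emph{$m$-family} is a tilting family $(E_I)_{I\in J(P)}$ with $\Hom$
category $\cC_m$.
\end{defn}

The morphisms just described span an ideal, so $\cC_m(I,J)$ is $\bZ$ or
$0$. If $m$ is constant then $\cC_m=\bZ J(P)$. If $m=\rk$, then
$\cC_m(I,J)\neq0$ exactly when $I\subseteq J$ and $J\setminus I$ is an
antichain.

An element $p$ is \emph{raisable} for $m$ if $m+\one_p$ is a height
function. This means that no cover $r\lessdot p$ is broken and every
cover $p\lessdot q$ is broken. Two raisable elements never form a cover.

\begin{lemma}\label{l:path}
The pointwise minimum of two height functions is a height function. If
$m\leq m'$ are height functions, then $m'$ is obtained from $m$ by
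successively raising raisable elements.
\end{lemma}
\begin{proof}
The first claim is immediate. Suppose that $m\neq m'$. Among the $p$
with $m(p)<m'(p)$, choose one that minimizes $2m(p)-\rk p$.

If a cover $r\lessdot p$ were broken, then
$m'(r)\geq m'(p)-1\geq m(p)>m(r)$. If a cover $p\lessdot q$ were
unbroken, then $m'(q)\geq m'(p)>m(q)$. In either case $r$ or $q$ would
contradict the choice of $p$. So $p$ is raisable and $m+\one_p\leq m'$.
\end{proof}

\subsection{Toggling a tilting family}
Let $S$ be a set of raisable elements. The toggles at the elements of $S$
commute, and their orbits on $J(P)$ are boolean intervals, which we call
\emph{$S$-cubes}. The product $t_S$ of these toggles is the antipodal map
of each cube. Write $\hat I$ for the top of the cube containing $I$.

An $m$-family identifies the ambient category with $\per\cC_m$. So the
total complex of a commutative cube of its members is well defined.

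\begin{prop}\label{p:toggle}
Let $E$ be an $m$-family and $S$ a set of raisable elements. Then
\begin{equation}\label{e:toggle}
E'_{t_SI}=\Tot\bigl(E_J:I\subseteq J\subseteq\hat I\bigr),
\end{equation}
with $E_{\hat I}$ in degree $0$, defines an $(m+\one_S)$-family. The same
family is obtained by treating the elements of $S$ one at a time, in any
order. Every $(m+\one_S)$-family arises in this way from an $m$-family,
which is unique up to isomorphism.
\end{prop}

For $S=\{p\}$ the rule is as follows. If $p\notin I$ and $I\cup p$ is an
ideal, then
\begin{equation}\label{e:single}
E'_I=E_{I\cup p},\qquad E'_{I\cup p}=\cone(E_I\to E_{I\cup p}).
\end{equation}
All other members are unchanged.

\begin{proof}
For $p\in S$ and an ideal $I$, define $\sigma_p(I)\in\{0,1,2,3\}$ to be
\begin{itemize}
\item $0$ if some lower cover of $p$ is not in $I$;
\item $1$ if $p\notin I$ and $I\cup p$ is an ideal;
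\item $2$ if $p\in I$ and $I\setminus p$ is an ideal;
\item $3$ if some upper cover of $p$ is in $I$.
\end{itemize}
Let $\cN$ be the quotient of the linearized chain $n_0<n_1<n_2<n_3$ by
the morphisms $n_0\to n_3$ and $n_1\to n_3$. Let $\cN'$ be its quotient
by $n_0\to n_2$ and $n_0\to n_3$. Let $\cB$ be the linearized lattice of
subsets of $P\setminus S$, modulo the inclusions whose difference
contains a broken cover of $P$.

Suppose that $I\setminus S\subseteq J\setminus S$. Then
$\sigma_p(I)\leq\sigma_p(J)$ unless $p\in I\setminus J$, in which case
the two values are $2$ and $1$. If $I\subseteq J$, then $J\setminus I$
contains a cover $p\lessdot q$ exactly when $\sigma_p(I)\leq1$ and
$\sigma_p(J)=3$. It contains a cover $r\lessdot p$ exactly when
$\sigma_p(I)=0$ and $\sigma_p(J)\geq2$. Covers of the first kind are
broken for $m$, and covers of the second kind are broken for $m+\one_S$.
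Consequently
\[
I\longmapsto\bigl(I\setminus S,\ (n_{\sigma_p(I)})_{p\in S}\bigr)
\]
embeds $\cC_m$ as a full subcategory of $\cB\otimes\cN^{\otimes S}$, and
$\cC_{m+\one_S}$ as a full subcategory of $\cB\otimes\cN'^{\otimes S}$.

In $\per\cN$ put $C=\cone(n_1\to n_2)$. The maps
$\cN(n_0,n_1)\to\cN(n_0,n_2)$ and $\cN(n_2,n_2)\to\cN(n_1,n_2)$ are
isomorphisms, and $\cN(n_1,n_3)=0$. It follows that
\[
\RHom(n_0,C)=\RHom(n_3,C)=\RHom(C,n_0)=\RHom(C,n_2)=0,
\]
\[
\RHom(n_2,C)=\RHom(C,C)=\RHom(C,n_3)=\bZ,
\]
and that $n_2\to C\to n_3$ generates $\cN(n_2,n_3)$. So
$(N_0,N_1,N_2,N_3)=(n_0,n_2,C,n_3)$ is a tilting family with $\Hom$
category $\cN'$.

The object $E'_I$ of~\eqref{e:toggle} is the tensor product of
$I\setminus S$ with the objects $N_{\sigma_p(I)}$. By the K\"unneth
formula, the $E'_I$ have no morphisms of nonzero degree and their $\Hom$
category is $\cC_{m+\one_S}$. They generate, since~\eqref{e:toggle} is
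triangular on each cube. Different elements of $S$ act on different
tensor factors, which gives the second assertion.

We have obtained an equivalence $\per\cC_{m+\one_S}\simeq\per\cC_m$.
Transporting the generators of $\cC_m$ along it shows that every
$(m+\one_S)$-family arises in this way. Uniqueness follows by rotating
the triangle in~\eqref{e:single}.
\end{proof}

The triangular form of~\eqref{e:toggle} also gives the following.

\begin{lemma}\label{l:track}
If $V\subseteq J(P)$ meets every $S$-cube in an upper set of that cube,
then $\langle E'_I:I\in t_SV\rangle=\langle E_I:I\in V\rangle$.
\end{lemma}

\subsection{The Serre functor as a product of toggles}
Start with an $m_0$-family. By Lemma~\ref{l:path} and
Proposition~\ref{p:toggle}, it yields an $m$-family $E^m$ for every
height function $m$: lower $m_0$ to $\min(m_0,m)$, then raise to $m$.

Up to isomorphism, $E^m$ does not depend on the sequence of steps.
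Indeed, if two increasing sequences from $m$ to $m'$ begin with $p$ and
$p'\neq p$, then these two steps commute and $m+\one_p+\one_{p'}\leq m'$.
By induction on $\sum(m'-m)$, both sequences give the same family. An
arbitrary sequence is reduced to this case by choosing a constant
function below all of its terms.

\begin{prop}\label{p:serre}
In $\per J(P)$, start with the $0$-family $E^0_I=\sP_I$. Then
$E^{m+1}_I\simeq\nu E^m_I$ for every height function $m$ and every ideal
$I$.
\end{prop}
\begin{proof}
Toggling commutes with auto-equivalences, so it suffices to treat $m=0$.
For an order filter $F\subseteq P$ we claim that
\[
E^{\one_F}_I\simeq
\bZ\bigl[\{J: I\cap F\subseteq J,\ J\setminus F\subseteq I\}\bigr].
\]
This holds for $F=\varnothing$, and for $F=P$ it says that
$E^1_I\simeq\sI_I=\nu\sP_I$.

Assume the claim for $F$. Let $p$ be maximal in $P\setminus F$, so that
$p$ is raisable for $\one_F$. Denote the displayed set by $Y_I$, and the
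corresponding set for $F\cup p$ by $Y'_I$.
\begin{itemize}
\item If $\sigma_p(I)=0$, all members of both sets omit a lower cover of
$p$, so $Y'_I=Y_I$.
\item If $\sigma_p(I)=3$, all members of both sets contain an upper cover
of $p$, so $Y'_I=Y_I$.
\item If $\sigma_p(I)=1$, then $Y'_I=Y_{I\cup p}$.
\item If $\sigma_p(I)=2$, then $Y_{I\setminus p}$ is a lower subset of
$Y_I$ with complement $Y'_I$. The inclusion
$\bZ[Y_{I\setminus p}]\to\bZ[Y_I]$ generates the $\Hom$ group, and its
cone is $\bZ[Y'_I]$.
\end{itemize}
These agree with~\eqref{e:single}, which proves the claim for $F\cup p$.
\end{proof}

\section{Applications of toggles}

\subsection{Proof of Theorem~\ref{t:op}}
Let $P$ be ranked. The ideals of $P^{op}$ are the complements of the
ideals of $P$, and $-\rk$ is a height function on $P^{op}$ for which
every cover is broken. The resolutions in the next proof are those
of~\cite{IM}.

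\begin{lemma}\label{l:koszul}
The objects $\sS_J[-|J|]$ of $\per J(P)$, indexed by the ideals
$P\setminus J$ of $P^{op}$, form a $(-\rk)$-family for $P^{op}$.
\end{lemma}
\begin{proof}
Fix a total order $\prec$ on $P$. Let $G_J$ be the complex with a term
$\sP_I$ in degree $|I|$ for each ideal $I\subseteq J$ such that
$J\setminus I$ is an antichain. Its differential has components
$(-1)^{|\{q\in I\,:\,q\prec p\}|}:\sP_I\to\sP_{I\cup p}$.

The stalk of $G_J$ at an ideal $K$ is zero if $K\not\subseteq J$.
Otherwise it is the complex of a cube whose dimension is the number of
maximal elements of $J$ outside $K$. This is exact unless $K=J$. Hence
$G_J\simeq\sS_J[-|J|]$, and these objects generate.

Computing $\RHom(G_J,\sS_{J'})$ shows that $\RHom(G_J,G_{J'})$ is $\bZ$,
in degree $0$, if $J'\subseteq J$ and $J\setminus J'$ is an antichain,
and is zero otherwise. In the first case, the terms common to $G_J$ and
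$G_{J'}$ form a quotient complex of $G_J$ and a subcomplex of $G_{J'}$.
The identity on these terms is therefore a chain map $g_{J,J'}$. It
generates the $\Hom$ group because it is the identity on $\sP_{J'}$.
Finally, $g_{J',J''}g_{J,J'}$ equals $g_{J,J''}$ if $J\setminus J''$ is
an antichain, and is zero otherwise. These are the relations of
$\cC_{-\rk}$ for $P^{op}$.
\end{proof}

Now toggle this family, as a family for $P^{op}$, until the height
function is constant. The result is a tilting family in $\per J(P)$ with
$\Hom$ category $\bZ J(P^{op})$. Since $J(P^{op})\simeq J(P)^{op}$,
Theorem~\ref{t:op} follows from Lemma~\ref{l:universal}. \qed

\subsection{Proof of Theorem~\ref{t:local}}
The idea is to normalize the equivalence just constructed, for the poset
$A\times[k]$, so that it respects the range of values of an
$A$-partition.

\subsubsection{Partitions that avoid a value}
Write $X_k(A)=J(A\times[k])$ and view its elements as order reversing
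maps $\pi:A\to\{0,\dots,k\}$. For $0\leq j\leq k$ put
\[
\cS_j(A)=\langle\sP_\pi:j\notin\pi(A)\rangle\subseteq\per X_k(A).
\]

\begin{lemma}\label{l:faces}
$\nu\cS_j(A)=\cS_{j-1}(A)$ for $1\leq j\leq k$.
\end{lemma}
\begin{proof}
Let $s:X_k(A)\to X_{k-1}(A)$ decrease by one all values that are at least
$j$. It maps the partitions avoiding $j$ bijectively onto $X_{k-1}(A)$,
and likewise those avoiding $j-1$.

If $\pi$ avoids $j$, then $\pi'\geq\pi$ is equivalent to
$s\pi'\geq s\pi$, so $\nu\sP_\pi=\sI_\pi=s^*\sI_{s\pi}$. If $\pi$ avoids
$j-1$, then $\pi'\leq\pi$ is equivalent to $s\pi'\leq s\pi$, so
$\sP_\pi=s^*\sP_{s\pi}$. Hence both sides are the thick subcategory
generated by the image of $s^*$.
\end{proof}

\subsubsection{Normalization of the equivalence}

\begin{prop}\label{p:normal}
If $A$ is graded, there is an equivalence
$\Theta:\per X_k(A^{op})\to\per X_k(A)$ with
$\Theta\cS_j(A^{op})=\cS_j(A)$ for all $0\leq j\leq k$.
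\end{prop}
\begin{proof}
Since $A$ is graded, it has a rank function that vanishes on its minimal
elements. Put $R=(A\times[k])^{op}$ and $m(a,j)=-\rk a-j$. By
Lemma~\ref{l:koszul}, the shifted objects $\sS_\pi$ form an $m$-family
$G$ for $R$ in $\per X_k(A)$.

Let $M=\{(a,k):a\text{ is minimal in }A\}$, and let $V$ be the set of
ideals of $R$ that contain $M$. A partition $\pi$ avoids $k$ exactly when
the complement of its ideal belongs to $V$. Such partitions form a lower
set of $X_k(A)$, so their $\sP_\pi$ and their $\sS_\pi$ generate the same
subcategory. Thus
\[
\cS_k(A)=\langle G_I:I\in V\rangle .
\]

The function $m$ equals $-k$ on $M$. Lower it to $\min(m,-k)$ and then
raise it to the constant function $-k$. No element of $M$ is toggled in
this process, and $V$ is a union of $\{p\}$-cubes for each $p\notin M$.
By Lemma~\ref{l:track} we obtain a tilting family $T$ with $\Hom$
category $\bZ J(R)$ and $\langle T_I:I\in V\rangle=\cS_k(A)$.

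Identify $R$ with $A^{op}\times[k]$ by $(a,j)\mapsto(a,k+1-j)$. Then $M$
is the set of maximal elements of $A^{op}\times\{1\}$, so $V$ consists of
the $A^{op}$-partitions that avoid $0$. Hence $T$ defines an equivalence
$\Psi$ with $\Psi\cS_0(A^{op})=\cS_k(A)$.

Put $\Theta=\nu^k\Psi$. By Lemma~\ref{l:faces},
$\Theta\cS_0(A^{op})=\cS_0(A)$. For both posets $\cS_j=\nu^{-j}\cS_0$,
and $\Theta$ commutes with $\nu$.
\end{proof}

\subsubsection{Gluing}
For $0\leq l\leq u\leq k$ put
$\cW_{l,u}(A)=\langle\sP_\pi:l\leq\pi\leq u\rangle$. By
Lemma~\ref{l:support}, this is the intersection of the $\cS_j(A)$ with
$j\notin[l,u]$. Therefore
\begin{equation}\label{e:window}
\Theta\cW_{l,u}(A^{op})=\cW_{l,u}(A).
\end{equation}

Let $Y=J((P\setminus A)\times[k])$. For $b\in Y$, let $l(b)$ be the
maximum of $b$ on the elements above $A$, or $0$ if there are none. Let
$u(b)$ be the minimum of $b$ on the elements below $A$, or $k$ if there
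are none. Then $l(b)\leq u(b)$. Since $A$ is autonomous,
\begin{align*}
J(P\times[k])&=\{(b,\pi)\in Y\times X_k(A):l(b)\leq\pi\leq u(b)\},\\
J(P'\times[k])&=\{(b,\pi')\in Y\times X_k(A^{op}):l(b)\leq\pi'\leq u(b)\},
\end{align*}
with the orders induced from the products.

Thus $\per J(P\times[k])$ is the subcategory of $\per(Y\times X_k(A))$
generated by the $\sP_b\boxtimes\sP_\pi$ with $l(b)\leq\pi\leq u(b)$.
By~\eqref{e:window}, it is also generated by the objects
\[
\sP_b\boxtimes\Theta\sP_{\pi'},\qquad (b,\pi')\in J(P'\times[k]).
\]
By the K\"unneth formula, these form a tilting family with $\Hom$
category $\bZ J(P'\times[k])$. Lemma~\ref{l:universal} completes the
proof. \qed

\subsection{Proof of Theorem~\ref{t:main}}
By a theorem going back to Gallai, two finite posets with the same
comparability graph are connected by a sequence of reversals of
autonomous subsets, see~\cite{DPW}. Maximal chains are the maximal
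cliques of the graph, so all posets in such a sequence are graded.

Let $A$ be an autonomous subset of a graded poset. Fix a maximal chain
among the elements below $A$ and one among the elements above $A$. Their
union with any maximal chain of $A$ is a maximal chain of the whole
poset. Hence $A$ is graded, and Theorem~\ref{t:local} applies at every
step. \qed

\subsection{Proof of Theorem~\ref{t:heis}}
Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections and $W$
the Weyl group. Choose a proper colouring $c$ of the Dynkin diagram with
values in $\bZ/2$. For $t\in\bZ$ put
\[
\Pi_t=\{\alpha_i:c(i)\equiv t\},\qquad c_t=\prod_{c(i)\equiv t}s_i .
\]

\subsubsection{The lattice $J(H)$}
Let $\bar\Phi$ be obtained from $\Phi$ by identifying $\alpha_i$ with
$-\alpha_i$ for every $i$, and denote their common class by $\mu_i$. The
bijection in the next lemma is Panyushev's~\cite{Panyushev}. We include a
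proof because we also need the covers.

\begin{lemma}
There is a bijection $\bar\Phi\to J(H)$ under which the covers are the
pairs $\gamma\lessdot\gamma+\alpha_i$ with
$\gamma,\gamma+\alpha_i\in\Phi$.
\end{lemma}
\begin{proof}
Let $\Phi_0^+$ be the set of positive roots orthogonal to $\theta$, so
that $\Phi^+=\Phi_0^+\sqcup H\sqcup\{\theta\}$. Let $C$ be the dominant
chamber, and $C_0$ the cone on which all roots of $\Phi_0^+$ are
positive. The chambers $w^{-1}C\subseteq C_0$ correspond bijectively to
the roots $\gamma=-w\theta$. To each we attach the ideal
$\{\beta\in H:w\beta<0\}$.

Every ideal $I$ arises. Put $N=I\cup\{\theta\}$ if $I$ contains a pair
$\{\beta_1,\theta-\beta_1\}$, and $N=I$ otherwise. It suffices to show
that $N$ and $\Phi^+\setminus N$ are closed under addition of roots, for
then $N$ is an inversion set. The only possible failure is that $I$
contains a pair $\{\beta_1,\theta-\beta_1\}$ and is disjoint from a pair
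$\{\beta_2,\theta-\beta_2\}$. Since
$(\beta_1,\beta_2)+(\beta_1,\theta-\beta_2)=1$, we may assume that
$(\beta_1,\beta_2)>0$. Then $\beta_2-\beta_1$ is a root, and it is
positive because $I$ is an ideal. So $\theta-\beta_2<\theta-\beta_1$
lies in $I$, a contradiction.

Thus the ideals correspond to the regions cut out of $C_0$ by the
hyperplanes $\beta^\perp$, $\beta\in H$. Two chambers lie in the same
region exactly when $\theta^\perp$ is the only root hyperplane separating
them, that is, when they correspond to $\pm\alpha_i$ for some $i$. Two
ideals differ by one element $\beta$ exactly when their regions contain
chambers $w^{-1}C$ and $(s_iw)^{-1}C$ with $w^{-1}\alpha_i=\beta$. Such a
pair of chambers occurs exactly when $(\gamma,\alpha_i)=-1$, and then
$s_i\gamma=\gamma+\alpha_i$.
\end{proof}

The two roots in a cover $\gamma\lessdot\gamma+\alpha_i$ have the same
sign. Define the \emph{parity} of the cover to be $c(i)$ if they are
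positive and $c(i)+1$ if they are negative.

\begin{lemma}
The parity of a cover depends only on the element $\beta\in H$ that it
adds. Denoting it by $\eps(\beta)$, we have $\eps(\beta)\neq\eps(\beta')$
whenever $\beta\lessdot\beta'$.
\end{lemma}
\begin{proof}
Two covers that add the same element are linked by a sequence of squares
in $J(H)$. A square is either a parallelogram of roots of one sign, or it
consists of $-\alpha_i-\alpha_j$, $\mu_i$, $\mu_j$ and
$\alpha_i+\alpha_j$. In both cases opposite sides have equal parity.

If $\beta\lessdot\beta'$, there are two consecutive covers that add
$\beta$ and $\beta'$, and they do not lie in a common square. Suppose
that they have the form
$\gamma\lessdot\gamma+\alpha_i\lessdot\gamma+\alpha_i+\alpha_j$ with roots
of one sign. Then $i\neq j$, and $i$, $j$ are adjacent, since otherwise
$\gamma+\alpha_j$ would complete a square. So the parities differ. The
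remaining possibility is
$-\alpha_l-\alpha_i\lessdot\mu_l\lessdot\alpha_l+\alpha_j$. Here
$c(i)=c(j)$ and the signs differ, so again the parities differ.
\end{proof}

\subsubsection{Gyration}
The height of roots is a rank function on $H$. After adding a constant on
each connected component, we obtain a rank function with
$\rk\equiv\eps\pmod2$. For $t\in\bZ$, let $E^t$ be the family in
$\per J(H)$ attached to the height function
$m_t=\lfloor(\rk+t+1)/2\rfloor$.

The broken covers of $m_t$ are those whose lower end has parity $t$. The
step from $E^t$ to $E^{t+1}$ toggles all elements of parity $t$, and
$E^{t+2}\simeq\nu E^t$ by Proposition~\ref{p:serre}. By the definition of
parity, the cubes of this step are as follows.
\begin{itemize}
\item[(a)] On $\Phi^+\setminus\Pi_t$ they are the orbits of the
reflections in $\Pi_t$, and the antipodal map is $c_t$.
\item[(b)] On $-(\Phi^+\setminus\Pi_{t+1})$ they are the orbits of the
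reflections in $\Pi_{t+1}$, and the antipodal map is $c_{t+1}$.
\end{itemize}
Let $X_t$ be the family of objects $X_{t,i}=E^t_{\mu_i}$ with
$\alpha_i\in\Pi_t$. Then $\nu X_t\simeq X_{t+2}$.

\begin{lemma}\label{l:halves}
The families $X_0,\dots,X_{h-1}$ generate
$\langle E^0_\gamma:\gamma\in\Phi^+\rangle$. The families
$X_{-(h-2)},\dots,X_{-1}$ generate the subcategory generated by the
remaining $E^0_\gamma$.
\end{lemma}
\begin{proof}
Put $w_s=c_0c_1\cdots c_{s-1}$. Both alternating products of $h$ factors
$c_0$, $c_1$ are reduced expressions for the longest
element~\cite[V, \S6, Ex.~2]{Bourbaki}. Hence $\Phi^+$ is the disjoint
union of the sets $w_s\Pi_s$ for $0\leq s<h$, and the last of them is
$\Pi_1$. Define
\begin{align*}
R_s&=\bigsqcup_{s<t\leq h-1}w_s^{-1}w_t\Pi_t
 =\{\delta\in\Phi^+\setminus\Pi_s:w_s\delta\in\Phi^+\}
 &&(0\leq s\leq h-1),\\
R'_s&=\bigsqcup_{s<t\leq h-2}w_s^{-1}w_t\Pi_t
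 =\{\delta\in R_s:w_s\delta\notin\Pi_1\}
 &&(0\leq s\leq h-2).
\end{align*}
Then $c_sR_s=\Pi_{s+1}\sqcup R_{s+1}$ for $s<h-1$, and
$c_sR'_s=\Pi_{s+1}\sqcup R'_{s+1}$ for $s<h-2$. The sets $R_{h-1}$ and
$R'_{h-2}$ are empty.

Let $\delta\in R_s$ and $\alpha_i\in\Pi_s$, and suppose that
$\delta+\alpha_i$ is a root. Then $w_s(\delta+\alpha_i)$ is a sum of two
positive roots, so it is positive and not simple. Thus $R_s$ and $R'_s$
are both closed under $\delta\mapsto\delta+\alpha_i$.

By (a) and Lemma~\ref{l:track},
\[
\langle E^s_\gamma:\gamma\in R_s\rangle
=\langle X_{s+1},\ E^{s+1}_\gamma:\gamma\in R_{s+1}\rangle .
\]
Since $\Phi^+=\Pi_0\sqcup R_0$, the first assertion follows by induction.

For the second, consider the step from $E^{-s-1}$ to $E^{-s}$. By (b),
the set $-R'_s$ meets each of its cubes in a lower set, so the antipodal
image $-c_sR'_s$ meets each cube in an upper set. Lemma~\ref{l:track}
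gives
\[
\langle E^{-s}_\gamma:\gamma\in-R'_s\rangle
=\langle X_{-s-1},\ E^{-s-1}_\gamma:\gamma\in-R'_{s+1}\rangle .
\]
Finally, $-R'_0$ is the complement of $\Phi^+$ in $\bar\Phi$.
\end{proof}

\subsubsection{Computation of the morphisms}
The set $\Phi^+$ is an upper set of $\bar\Phi$. So Lemma~\ref{l:halves}
gives $\RHom(X_t,X_{t'})=0$ for $0\leq t\leq h-1$ and
$-(h-2)\leq t'\leq-1$. The same argument applies with any integer in
place of the initial time $0$, exchanging the two colours if it is odd.
Therefore any $2h-2$ consecutive families $X_t$ generate $\per J(H)$, and
\begin{equation}\label{e:vanish}
\RHom(X_t,X_{t'})=0\qquad\text{for }0<t-t'\leq2h-3 .
\end{equation}

The $\mu_i$ are pairwise incomparable. So $\RHom(X_{t,i},X_{t,i'})$ is
$\bZ$ for $i=i'$ and zero otherwise.

Now let $\alpha_i\in\Pi_0$ and $\alpha_j\in\Pi_1$. In the step from $E^0$
to $E^1$, the element $\mu_j$ is the bottom of its cube.
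By~\eqref{e:toggle}, $X_{1,j}=E^0_\gamma$, where $\gamma=c_0\alpha_j$ is
the sum of $\alpha_j$ and its neighbours. We have $\mu_i\leq\gamma$
exactly when $i$ is adjacent to $j$. In that case one passes from $\mu_i$
to $\gamma$ by adding first one element of parity $1$ and then only
elements of parity $0$. The difference contains no broken cover of $m_0$,
since such a cover goes up from parity $0$ to parity $1$. So
$\RHom(X_{0,i},X_{1,j})$ is $\bZ$, in degree $0$, if $i$ and $j$ are
adjacent, and is zero otherwise.

Hence $B=X_0\cup X_1$ has no morphisms of nonzero degree. Its $\Hom$
category is $\bZ Q$ for the bipartite orientation $Q$ with sources
$\Pi_0$. The families $B,\nu B,\dots,\nu^{h-2}B$ are
$X_0,\dots,X_{2h-3}$, so they generate. By~\eqref{e:vanish},
$\RHom(\nu^aB,B)=0$ for $0<a<h-1$. Lemmas~\ref{l:lefschetz}
and~\ref{l:universal} now prove the theorem for this orientation.

All orientations of a tree are universally derived equivalent, and this
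relation is compatible with products~\cite{Ladkani07}. The theorem
follows for every $Q$. \qed

\begin{thebibliography}{99}

\bibitem{Bourbaki}
{\sc Bourbaki, N.}
\newblock {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
\newblock Hermann, Paris, 1968.

\bibitem{CF}
{\sc Cameron, P.~J., and Fon-Der-Flaass, D.~G.}
\newblock Orbits of antichains revisited.
\newblock {\em European J. Combin. 16} (1995), 545--554.

\bibitem{Chapoton}
{\sc Chapoton, F.}
\newblock Posets and fractional Calabi--Yau categories.
\newblock {\em Math. Res. Rep. 6} (2025), 1--16.

\bibitem{CLR}
{\sc Chapoton, F., Ladkani, S., and Rognerud, B.}
\newblock On derived equivalences for categories of generalized intervals
of a finite poset.
\newblock {\tt arXiv:1801.05154}.

\bibitem{DPW}
{\sc Dreesen, B., Poguntke, W., and Winkler, P.}
\newblock Comparability invariance of the fixed point property.
\newblock {\em Order 2} (1985), 269--274.

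\bibitem{Goguet}
{\sc Goguet, M.}
\newblock Derived equivalence of posets of torsion classes.
\newblock {\tt arXiv:2606.21239}.

\bibitem{Gottesman}
{\sc Gottesman, T.}
\newblock Fractionally Calabi--Yau lattices that tilt to higher Auslander
algebras of type A.
\newblock {\tt arXiv:2406.09148}.

\bibitem{Hopkins}
{\sc Hopkins, S.}
\newblock Minuscule doppelg\"angers, the coincidental down-degree
expectations property, and rowmotion.
\newblock {\em Exp. Math. 31} (2022).

\bibitem{HJ}
{\sc Hopkins, S., and Joseph, M.}
\newblock The birational Lalanne--Kreweras involution.
\newblock {\em Algebr. Comb. 5} (2022).

\bibitem{IM}
{\sc Iyama, O., and Marczinzik, R.}
\newblock Distributive lattices and Auslander regular algebras.
\newblock {\tt arXiv:2009.07170}.

\bibitem{Ladkani07}
{\sc Ladkani, S.}
\newblock Universal derived equivalences of posets.
\newblock {\tt arXiv:0705.0946}.

\bibitem{LadkaniCluster}
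{\sc Ladkani, S.}
\newblock Universal derived equivalences of posets of cluster tilting
objects.
\newblock {\tt arXiv:0710.2860}.

\bibitem{LadkaniLines}
{\sc Ladkani, S.}
\newblock On derived equivalences of lines, rectangles and triangles.
\newblock {\em J. London Math. Soc. (2) 87} (2013), 157--176.

\bibitem{Pan}
{\sc Pan, S.}
\newblock Relative tilting, interlacing categories and rational Dyck
posets.
\newblock {\tt arXiv:2608.06696}.

\bibitem{Panyushev}
{\sc Panyushev, D.~I.}
\newblock Weight posets associated with gradings of simple Lie algebras,
Weyl groups, and arrangements of hyperplanes.
\newblock {\tt arXiv:1412.0987}.

\bibitem{Rickard89}
{\sc Rickard, J.}
\newblock Morita theory for derived categories.
\newblock {\em J. London Math. Soc. (2) 39} (1989), 436--456.

\bibitem{Rickard91}
{\sc Rickard, J.}
\newblock Derived equivalences as derived functors.
\newblock {\em J. London Math. Soc. (2) 43} (1991), 37--48.

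\bibitem{RS}
{\sc Rush, D.~B., and Shi, X.}
\newblock On orbits of order ideals of minuscule posets.
\newblock {\em J. Algebraic Combin. 37} (2013), 545--569.

\bibitem{Stanley}
{\sc Stanley, R.~P.}
\newblock Two poset polytopes.
\newblock {\em Discrete Comput. Geom. 1} (1986), 9--23.

\bibitem{SW}
{\sc Striker, J., and Williams, N.}
\newblock Promotion and rowmotion.
\newblock {\em European J. Combin. 33} (2012), 1919--1942.

\bibitem{Yildirim}
{\sc Y{\i}ld{\i}r{\i}m, E.}
\newblock The Coxeter transformation on cominuscule posets.
\newblock {\tt arXiv:1710.10632}.

\end{thebibliography}

\end{document}
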